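# Bounded sections and the big Picard theorem for variations of Hodge structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Deng's theorem that a quasi-compact Kähler manifold carrying a complex polarized variation of Hodge structure, whose period map has discrete fibres, is Picard hyperbolic and algebraically hyperbolic. One $\bar\partial$-equation and a dimension count show that the homogeneous coordinates of any holomorphic map into the manifold are *bounded* sections of a power of the Griffiths line bundle. The big Picard theorem then reduces to Riemann's removable singularity theorem, in any number of variables. The same sections give Deng's second theorem, on finite étale covers.

## 1. Introduction

Let $U$ be a dense Zariski open subset of a connected compact Kähler manifold $Y$ of dimension $n\ge1$. Assume that $U$ carries a complex polarized variation of Hodge structure whose period map has zero-dimensional fibres. Nothing is assumed about the local or global monodromy. Write $\Delta$ for the unit disc and $\Delta^*=\Delta\setminus\{0\}$.

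**Theorem A** (Deng [D]).

(a) *(Picard hyperbolicity.) Every holomorphic map $\Delta^*\to U$ extends to a holomorphic map $\Delta\to Y$. More generally, every holomorphic map $(\Delta^*)^k\times\Delta^{d-k}\to U$ extends to a meromorphic map $\Delta^d\dashrightarrow Y$.*

(b) *(Algebraic hyperbolicity.) For each Kähler form $\omega_Y$ there is $c>0$ such that*
$$2g(C)-2+\#f^{-1}(Y\setminus U)\ \ge\ c\int_C f^*\omega_Y$$
*for every compact connected Riemann surface $C$ and every nonconstant holomorphic map $f:C\to Y$ whose image meets $U$.*

(c) *(Borel hyperbolicity.) The manifold $U$ is quasi-projective, and every holomorphic map from a reduced quasi-projective variety to $U$ is algebraic.*

**Theorem B** (Deng [D]). *There is a finite étale cover $\tilde U\to U$ such that every projective compactification $X$ of $\tilde U$ has the following properties.*

(i) *Every irreducible subvariety of $X$ meeting $\tilde U$ is of general type.*

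(ii) *Every holomorphic map $\Delta^*\to X$ whose image meets $\tilde U$ extends to $\Delta$.*

(iii) *Every holomorphic map $\mathbb C\to X$ whose image meets $\tilde U$ is constant.*

(iv) *For a fixed projective embedding of $X$, there is $c>0$ such that every irreducible curve $C\subset X$ meeting $\tilde U$, of geometric genus $g$, satisfies $2g-2\ge c\deg C$.*

### Previous proofs

The extension theorem for arithmetic quotients of bounded symmetric domains is due to Borel [Bo]. For integral variations, Borel hyperbolicity was proved using o-minimal geometry by Bakker, Brunebarbe and Tsimerman [BBT], and [BFMT] gives a sharper extension theorem. These methods use the integral structure.

Deng [D] proved the general statements above. Brotbek and Brunebarbe [BB] gave another approach, for unipotent local monodromy, through a Second Main Theorem. Brunebarbe [Br] treated Theorem B(i) for integral variations.

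The simplest proof I know in full generality is that of Cadorel and Deng [CD]. They treat all nilpotent harmonic bundles, and Theorem A follows from their result by induction on subvarieties. The table compares the ingredients for Theorem A.

| Step | Deng [D] | Cadorel–Deng [CD] | This paper |
|---|---|---|---|
| Growth at the boundary | Simpson–Mochizuki theory, Skoda's theorem | Schwarz lemma, Skoda's theorem | Schwarz lemma |
| Global positivity | Boucksom's volume criterion | Boucksom's criterion, regularization of currents, non-Kähler loci | One $\bar\partial$-equation and a dimension count |
| Extension over $\Delta^*$ | Auxiliary Higgs bundle, Torelli-type theorem, Finsler metric, Nevanlinna theory | Nevanlinna theory, Bishop's theorem | Riemann's extension theorem |
| Several variables | Siu's extension theorem | Siu's extension theorem | No further argument |

### What is new

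Theorems A and B are Deng's. The contribution here is the proof, which rests on the following statement about line bundles.

Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$. The curvature of a line bundle with a smooth hermitian metric is $-dd^c\log|\ell|^2$, where $\ell$ is a local holomorphic frame. Let $\omega_\Delta=-2dd^c\log(1-|z|^2)$ be the Poincaré form. Call a hermitian line bundle with curvature $\omega$ **dominated** if there is $\kappa>0$ such that
$$0\le f^*\omega\le\kappa\,\omega_\Delta\qquad\text{for every holomorphic map } f \text{ from }\Delta\text{ to the base.}$$
Pull-backs of dominated bundles are dominated.

By Hironaka's theorem we may blow up $Y$ outside $U$ so that $D=Y\setminus U$ is a simple normal crossing divisor. The blow-up is Kähler, and Theorem A for it implies Theorem A for $Y$. We assume from now on that $D$ has this form.

**Theorem C.** *Let $L$ be a dominated line bundle on $U$, with curvature $\omega$. Assume that for every positive-dimensional irreducible subvariety $Z\subset Y$ meeting $U$, the form $\omega|_Z$ is positive definite at some smooth point of $Z\cap U$.*

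*Then $Y$ is projective, and for every hermitian line bundle $A$ on $Y$ there is an integer $m_0$ with the following property. For every holomorphic map $f:S\to U$ from a connected complex manifold, there are $m\in\{1,\dots,m_0\}$ and a bounded holomorphic section $\tau\not\equiv0$ of $f^*(L^m\otimes A^{-1})$.*

Neither Theorem C nor the deduction of Theorem A from it uses Hodge theory. Thus Theorem A holds for any $U$ carrying such a line bundle. The method needs a line bundle, so it does not recover the results of [CD] for general nilpotent harmonic bundles.

Several ideas are borrowed. Deducing algebraicity from bounded sections goes back to Griffiths and King [GK, §9], where the sections are assumed to exist and the model is cusp forms. Sommese [So] applied $L^2$ methods to period maps. Using the Schwarz lemma in place of asymptotic Hodge theory follows [BC, CD]. The unitary twist in Lemma 2, the induction on subvarieties and the choice of cover in §5 appear in [D]. No result of these papers is assumed.

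### Tools

The proof of Theorem A uses three classical theorems.

**(S) Ahlfors–Schwarz lemma** [De2, Lemma 3.2]. Let $\alpha=\lambda\,dd^c|z|^2$ on $\Delta$, where $\log\lambda$ is subharmonic and $dd^c\log\lambda\ge\alpha/\kappa$ as currents. Then $\alpha\le\kappa\,\omega_\Delta$. For smooth $\lambda\ge0$ it suffices to check the differential inequality where $\lambda>0$.

**(H) Hörmander's $L^2$ theorem** [De1, Théorème 4.1]. Let $F$ be a hermitian line bundle with semipositive curvature on an $n$-dimensional manifold admitting a complete Kähler metric. Let $v$ be a smooth, compactly supported, $\bar\partial$-closed $F$-valued $(n,1)$-form. If the curvature is positive definite on the support of $v$, then $v=\bar\partial u$ for a square-integrable $F$-valued $(n,0)$-form $u$. This applies on the complement of any analytic subset of a compact Kähler manifold [De1, §1].

**(M) Moishezon's theorem** [Mo]. A connected compact Kähler manifold of dimension $n$ with $n$ algebraically independent meromorphic functions is projective.

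We also use resolution of singularities, textbook projective geometry, and Riemann's extension theorem for holomorphic and subharmonic functions.

## 2. Two local lemmas

A complex polarized variation of Hodge structure gives a holomorphic bundle $E=\bigoplus_pE^p$, the sum being orthogonal for the Hodge metric. It also gives a holomorphic Higgs field $\theta:E^p\to E^{p-1}\otimes\Omega^1$ with $\theta\wedge\theta=0$, which is the differential of the period map. The Chern curvature of $E$ is $-\theta\wedge\theta^*-\theta^*\wedge\theta$. The *Griffiths line bundle* is
$$L=\bigotimes_p(\det E^p)^{\otimes p}.$$
The first lemma is classical [G, GS].

**Lemma 1.** *The Griffiths line bundle is dominated. Its curvature $\omega$ is positive on a tangent vector $\xi$ exactly when $\theta(\xi)\ne0$.*

*Proof.* Let $G$ act on $E^p$ as multiplication by $p$, and fix $\kappa>0$ with $\kappa\ge\operatorname{tr}G^2$. For $f:\Delta\to U$ put $N=\theta(f')$ and $Q=[N^*,N]$. The Chern curvature of $f^*E$ is $Q\,dz\wedge d\bar z$. Since $[N,G]=N$, we get $f^*\omega=\lambda\,dd^c|z|^2$ with
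$$\lambda=\operatorname{tr}(GQ)=\operatorname{tr}(N^*[N,G])=|N|^2 .$$
The Cauchy–Schwarz inequality then gives $|N|^4\le\kappa|Q|^2$.

Now $N$ is a holomorphic section of $f^*\operatorname{End}E$, whose curvature acts by $[Q,\cdot\,]$. Where $N\neq0$, the usual curvature inequality for a holomorphic section gives
$$\partial_z\partial_{\bar z}\log\lambda\ \ge\ -\frac{\langle[Q,N],N\rangle}{|N|^2}=\frac{|Q|^2}{|N|^2}\ \ge\ \frac{\lambda}{\kappa}.\tag{1}$$
Apply (S). ∎

By the constant rank theorem, a holomorphic map with discrete fibres is an immersion somewhere. Applying this to the period map on the smooth part of $Z\cap U$, we see that the Griffiths line bundle satisfies the hypotheses of Theorem C.

Below, $\lesssim$ means an inequality up to a constant factor, locally on the full polydisc.

**Lemma 2.** *Let $L$ be a dominated line bundle on $W=(\Delta^*)^k\times\Delta^{d-k}$. There are a holomorphic frame $\ell$ of $L$ on $W$ and numbers $b_1,\dots,b_k\in[0,1)$ such that, for every $\eta>0$,*
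$$1\ \lesssim\ |\ell|\prod_{j\le k}|z_j|^{b_j}\ \lesssim\ |z_1\cdots z_k|^{-\eta}.\tag{2}$$
*In particular $|\ell|\gtrsim1$.*

*Proof.* The product Poincaré metric on $W$ is $\omega_P=dd^c\psi$, where
$$\psi=-2\sum_{j\le k}\log(-\log|z_j|^2)-2\sum_{j>k}\log(1-|z_j|^2)$$
is plurisubharmonic on $\Delta^d$. Domination on the coordinate discs, passing to the universal cover for the punctured ones, gives $\operatorname{tr}_{\omega_P}\omega\le K$ with $K=\kappa d$. Hence $0\le\omega\le K\omega_P$. So $\omega$ has locally integrable coefficients on $\Delta^d$ and defines a positive current there.

This current is closed. Indeed, let $\chi$ be a smooth function equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$, and put $\chi_\nu=\chi(\psi/\nu)$. For a test form $\beta$, Stokes' theorem gives
$$\int\chi_\nu\,\omega\wedge d\beta=-\int d\chi_\nu\wedge\omega\wedge\beta=O(1/\nu),$$
because $d\psi$, $\omega$ and $\beta$ are bounded for $\omega_P$, and the support of $\beta$ has finite $\omega_P$-volume. Now let $\nu\to\infty$.

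Thus $\omega=dd^c\varphi$ with $\varphi$ plurisubharmonic on $\Delta^d$ and smooth on $W$. Since $\omega$ has no mass outside $W$, we also have $dd^c(K\psi-\varphi)\ge0$ on $\Delta^d$. Plurisubharmonic functions are locally bounded above, so
$$K\psi-O(1)\le\varphi\le O(1).$$

The metric $|\cdot|^2e^{\varphi}$ on $L$ is flat. Hence $L$ has a multivalued holomorphic frame $\ell_0$ with $|\ell_0|=e^{-\varphi/2}$. Around $z_j=0$ it is multiplied by $e^{2\pi ib_j}$ for some $b_j\in[0,1)$. The frame $\ell=\ell_0\prod_{j\le k}z_j^{-b_j}$ is single-valued and satisfies (2). ∎

## 3. Bounded sections

Write $\sigma_H$ for the canonical section of $\mathcal O(H)$, for an effective divisor $H$.

**Proposition 3.** *Let $Y$ be a connected compact Kähler manifold of dimension $n\geq 1$, and $D$ a simple normal crossing divisor. Let $L$ be a dominated line bundle on $U=Y\setminus D$ whose curvature $\omega$ is positive definite at a point $p$.*

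*Then $Y$ is projective. For every hermitian line bundle $A$ on $Y$, there are $m\ge1$ and a bounded holomorphic section $\tau$ of $L^m\otimes A^{-1}$ on $U$ whose zeros lie in a proper algebraic subset of $Y$.*

*Proof.* **Step 1: square-integrable forms extend.** Cover $D$ by finitely many coordinate polydiscs, with frames $\ell$ as in Lemma 2. By (2), the quotient of two such frames is $O(|\sigma_D|^{-b})$ for some $b<1$. It therefore extends holomorphically across $D$, and so does its inverse. The frames thus define an extension $\bar L$ of $L$ to $Y$.

Let $V_m$ be the space of square-integrable holomorphic $L^m$-valued $n$-forms on $U$. Write $s\in V_m$ locally as $g\,\ell^m\,dz_1\wedge\dots\wedge dz_n$. By the lower bound in (2), the function $g/\prod z_j^{\lfloor mb_j\rfloor}$ is locally square-integrable on the polydisc. Its Laurent series therefore has no negative exponents. So
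$$V_m\subset H^0(Y,K_Y\otimes\bar L^m),\quad\text{and } g\text{ is divisible by }\textstyle\prod_{j\le k} z_j^{\lfloor mb_j\rfloor}.\tag{3}$$

**Step 2: there are many such forms.** Take a coordinate ball $B\subset U$ on which $\omega>0$, with coordinates $w$ centred at $p$. Take a cut-off function $\chi\geq0$ with compact support in $B$ and equal to $1$ near $p$. Put $\phi=\chi\log|w|^2$. Since $\phi$ is plurisubharmonic near $p$, there is $\delta>0$ with
$$\omega+\delta\,dd^c\phi\ge\omega/2\quad\text{on }U\setminus\{p\}.$$

Let $t$ be any holomorphic section of $K_Y\otimes L^m$ on $B$. Apply (H) on $U\setminus\{p\}$ to $v=\bar\partial(\chi t)$, using the metric $|\cdot|^2e^{-m\delta\phi}$ on $L^m$. We obtain $u$ with $\bar\partial u=v$ and $\int|u|^2e^{-m\delta\phi}<\infty$.

As $\phi$ is bounded above, the holomorphic form $s=\chi t-u$ is square-integrable. It extends across $p$ and lies in $V_m$. Near $p$ we have
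$$\int|s-t|^2\,|w|^{-2m\delta}<\infty,$$
so $s-t$ vanishes at $p$ to order greater than $m\delta-n$. Thus $V_m$ realizes every jet of order at most $m\delta-n$ at $p$. In particular, for some $c>0$,
$$\dim V_m\ge c\,m^n\qquad(m\gg0).\tag{4}$$
Moreover, for large $m$, suitable quotients of elements of $V_m$ are local coordinates at $p$. They are meromorphic on $Y$ by (3), so $Y$ is projective by (M).

**Step 3: Kodaira's dimension count.** Choose a smooth very ample divisor $H$ with no component in $D$, so positive that $\mathcal O(H-2D)\otimes K_Y^{-1}\otimes A^{-1}$ has a section $\rho\neq0$. Since $\dim H=n-1$, we have $h^0(H,K_Y\otimes\bar L^m|_H)=O(m^{n-1})$; see [L, Example 1.2.33]. By (4), for large $m$ some nonzero $s\in V_m$ vanishes on $H$. Put
$$\tau=\sigma_D^2\,\rho\,s/\sigma_H\ \in\ H^0(Y,\bar L^m\otimes A^{-1})\setminus\{0\}.$$
Division by $\sigma_H$ preserves the divisibility in (3), because $H$ and $D$ have no common component. So (2), with $\eta=1/m$, gives near $D$
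$$|\tau|\ \lesssim\ |\ell|^m\prod_{j\le k}|z_j|^{2+\lfloor mb_j\rfloor}\ \lesssim\ \prod_{j\le k}|z_j|^{1+\lfloor mb_j\rfloor-mb_j}\ \le\ 1 .$$
Since $Y$ is compact, $\tau$ is bounded on $U$. ∎

**Proof of Theorem C.** By Proposition 3, $Y$ is projective. We prove the assertion for maps $f$ with image in a given irreducible subvariety $Z\subset Y$, with $m_0$ depending on $Z$, by induction on $\dim Z$. The case $Z=Y$ is the theorem. The assertion is trivial if $Z$ is a point or lies in $D$.

Otherwise take a projective resolution $\pi:Z'\to Z$ such that $\pi^{-1}(D)$ has simple normal crossings. Proposition 3, applied to $\pi^*L$ and $\pi^*A$, gives an exponent $m$ and a bounded section $\tau'$. Choose an algebraic subset $Z_1\subsetneq Z$ outside which $\pi$ is an isomorphism and $\tau'$ has no zeros.

If $f(S)\not\subset Z_1$, pull back $\tau'$ by $\pi^{-1}\circ f$ to $S\setminus f^{-1}(Z_1)$. The resulting section is nonzero and bounded, so it extends to $S$ by Riemann's theorem.

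If $f(S)\subset Z_1$, then $f(S)$ lies in one of the finitely many irreducible components of $Z_1$, and the induction hypothesis applies. Take for $m_0$ the largest of $m$ and the bounds for these components. ∎

## 4. Proof of Theorem A

Let $L$ be the Griffiths line bundle. Embed $Y$ in $\mathbb P^r$, with homogeneous coordinates $x_0,\dots,x_r$. We apply Theorem C to $A=\mathcal O(1)$ with the Fubini–Study metric, whose curvature is $\omega_{FS}$.

**(a)** Let $f:(\Delta^*)^k\times\Delta^{d-k}\to U$ be holomorphic. Take $\tau$ from Theorem C and a frame $\ell$ of $f^*L$ from Lemma 2. Write
$$\tau\cdot f^*x_j=g_j\,\ell^m\qquad(0\le j\le r).$$
The left side is bounded and $|\ell|\gtrsim1$. So the holomorphic functions $g_j$ are locally bounded on $\Delta^d$, and they extend by Riemann's theorem. Hence $f=[g_0:\dots:g_r]$ extends meromorphically. If $d=1$, cancelling a common power of $z$ shows that the extension is holomorphic.

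**(b)** Put $S=f^{-1}(U)$, and take $\tau$ from Theorem C for $f|_S$. The function $u=\log|\tau|^2$ is bounded above. On $S$, the Poincaré–Lelong formula gives
$$dd^cu\ \ge\ f^*\omega_{FS}-m\,f^*\omega.\tag{5}$$

By domination, $f^*\omega$ has finite mass near each point of $C\setminus S$. On a disc around such a point, write $f^*\omega=dd^c\varphi$ with $\varphi$ subharmonic, and $f^*\omega_{FS}=dd^c\varphi'$ with $\varphi'$ smooth. Then $u+m\varphi-\varphi'$ is subharmonic on the punctured disc and bounded above near the puncture, so it extends subharmonically. Thus (5) holds on all of $C$. Integrating it gives
$$0<\int_Cf^*\omega_{FS}\le m_0\int_Sf^*\omega .$$

Domination forces $\omega$ to vanish on entire curves, so $S$ is hyperbolic. Let $\omega_S$ be the form on $S$ induced by $\omega_\Delta$. Domination and the Gauss–Bonnet formula give
$$\int_Cf^*\omega_{FS}\ \le\ m_0\kappa\int_S\omega_S=m_0\kappa\,\bigl(2g(C)-2+\#(C\setminus S)\bigr).$$
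Any Kähler form on $Y$ is bounded by a multiple of $\omega_{FS}$, so (b) follows.

**(c)** Since $Y$ is projective, $U$ is quasi-projective. Let $f:T\to U$ be holomorphic, with $T$ reduced and quasi-projective. By (a), the restriction of $f$ to $T_{\rm reg}$ extends meromorphically to a normal crossing compactification of $T_{\rm reg}$. It is therefore algebraic by Chow's theorem. The graph of $f$ is the closure of the graph of this restriction, so it is algebraic too. A holomorphic map with algebraic graph is a morphism [Se, Proposition 8]. ∎

## 5. Proof of Theorem B

This section uses the following further classical facts.

- Finitely generated linear groups are residually finite [Ma].
- Finite covers of quasi-projective manifolds are quasi-projective (Riemann's existence theorem).
- A polarized variation of Hodge structure on $\Delta^*$ with trivial monodromy extends to $\Delta$; see [GS, §9] and [Sc, (4.11)]. The complex case reduces to the real one by adding the conjugate variation.
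- On a projective manifold, a real divisor class containing a closed positive current is pseudoeffective [De3, §4].

### The curvature inequality in higher dimension

Let $f:S\to U$ be holomorphic, with $S$ connected of dimension $d$. In local coordinates write $(f^*\omega)^d=\lambda\,(dd^c|z|^2)^d$. Then $\lambda=|N_1\wedge\dots\wedge N_d|^2$, where $N_i=\theta(\partial f/\partial z_i)$. Where $\lambda>0$, we have the known inequality (compare [Br])
$$dd^c\log\lambda\ge f^*\omega/\kappa.\tag{6}$$

To prove it, fix a tangent vector $\xi\neq0$, and put $N=\theta(f_*\xi)$ and $Q=[N^*,N]$. Let $B_1=N/|N|,B_2,\dots,B_d$ be an orthonormal basis of the span of the $N_i$. Since $\theta\wedge\theta=0$, each $B_i$ commutes with $N$, so $[Q,B_i]=-[N,[N^*,B_i]]$. Arguing as in (1), now in $\bigwedge^d\operatorname{End}E$, we get
$$\partial\bar\partial\log\lambda\,(\xi,\bar\xi)\ge-\sum_i\langle[Q,B_i],B_i\rangle=\sum_i|[N^*,B_i]|^2\ge\frac{|Q|^2}{|N|^2}\ge\frac{|N|^2}{\kappa}.$$

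### The cover

Apply Theorem C to $A=\mathcal O(1)\otimes\mathcal O(D)$, and multiply the resulting sections by $\sigma_D$. For each $f:S\to U$ we obtain $m\le m_0$ and a section $\tau\not\equiv0$ of $f^*(L^m\otimes\mathcal O(-1))$ with
$$|\tau|\le \mathrm{const}\cdot|\sigma_D\circ f|,\qquad dd^c\log|\tau|^2\ge f^*\omega_{FS}-m_0f^*\omega.\tag{7}$$
Put $\varepsilon=1/(2m_0\kappa)$. This number does not depend on $f$.

Let $\Gamma$ be the monodromy group. Cover $D$ by finitely many coordinate polydiscs. Each gives commuting local monodromies $\gamma_1,\dots,\gamma_k\in\Gamma$, after a choice of path to the base point. There are only finitely many products $\gamma_1^{a_1}\cdots\gamma_k^{a_k}$ with $a_j\ge0$ and $\sum a_j<1/\varepsilon$. Choose a normal subgroup $\Gamma'\subset\Gamma$ of finite index containing none of these products other than the identity.

Let $\tilde U\to U$ be the corresponding Galois cover. Let $\mu:X_0\to Y$ be the normalization of $Y$ in the function field of $\tilde U$. Then $\mu$ is finite and $\mu^{-1}(U)=\tilde U$.

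**Lemma 4.** *Let $T$ be a connected complex manifold of dimension $d\ge1$. Let $h:T\to X_0$ be a generically immersive holomorphic map whose image meets $\tilde U$, and put $f=\mu\circ h$. On $S=f^{-1}(U)$, take $\lambda$ and $\tau$ as above, and put $v=|\tau|^{2\varepsilon}\lambda$.*

*Then in each coordinate chart of $T$, the function $\log v$ extends to a plurisubharmonic function, not identically $-\infty$, and*
$$dd^c\log v\ \ge\ \varepsilon f^*\omega_{FS}+\tfrac1{2\kappa}f^*\omega,\tag{8}$$
*where $f^*\omega$ is extended by zero.*

*Proof.* The period map has discrete fibres, so the zeros of $v$ form a proper analytic subset of $S$. Off this set, (8) follows from (6) and (7). In particular $\log v$ is plurisubharmonic on $S$.

It suffices to show that $v$ is bounded near each smooth point of the reduced divisor $T\setminus S$. Then $\log v$ extends across these points, and also across the remaining set, which has codimension at least two. The positive current $dd^c\log v$ satisfies (8) on an open set of full measure, hence on the whole chart.

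Near such a point, $S$ is $\Delta^*\times\Delta^{d-1}$, and $f$ maps it into one of the chosen polydiscs. The local equations of the branches of $D$ pull back to $z_1^{a_j}$ times units. There are two cases.

If $\sum a_j\ge1/\varepsilon$, then $|\tau|^{2\varepsilon}\lesssim|z_1|^2$ by (7). Domination gives $\lambda\lesssim|z_1|^{-2}$. So $v$ is locally bounded.

If $\sum a_j<1/\varepsilon$, consider the monodromy $\prod\gamma_j^{a_j}$ around $z_1=0$. It lies in $\Gamma'$, because $f|_S$ lifts to $\tilde U$. By the choice of $\Gamma'$ it is trivial. The variation therefore extends across the puncture of each punctured coordinate disc. Lemma 1, applied on the full coordinate discs, bounds the diagonal coefficients of $f^*\omega$ locally uniformly. Hence $\lambda$ and $v$ are locally bounded. ∎

### The case $X=X_0$

**(i) and (iv).** Let $T$ be a projective resolution of a positive-dimensional irreducible subvariety meeting $\tilde U$. The functions $1/v$ define a singular metric on $K_T$ with curvature $dd^c\log v$. By (8), the class $K_T-\varepsilon f^*\mathcal O(1)$ is pseudoeffective. Since $f$ is generically finite onto its image, $f^*\mathcal O(1)$ is big. Hence $K_T$ is big, which proves (i).

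When $T$ is a curve we get $2g(T)-2\ge\varepsilon\deg f^*\mathcal O(1)$. This proves (iv), because $\mu^*\mathcal O(1)$ is ample.

**(ii).** Let $h:\Delta^*\to X_0$ be nonconstant, with image meeting $\tilde U$. Since $\tau$ is bounded, (8) gives $dd^c\log v\ge c\,v\,dd^c|z|^2$ for some $c>0$. By (S) on the universal cover, $|z|^2v$ is bounded near $0$. So $\log(|z|^2v)$ extends subharmonically to $\Delta$. By (8), $f^*\omega_{FS}$ has finite mass near $0$.

Thus $f^*\omega_{FS}=dd^c\varphi$ with $\varphi$ subharmonic on $\Delta$. The last paragraph of the proof of Lemma 2 gives a frame of $f^*\mathcal O(1)$ whose norm is bounded below near $0$. The sections $f^*x_j$ are bounded, so $f$ extends exactly as in §4(a). Since $\mu$ is finite and punctured discs are connected, $h$ has a limit at $0$ and extends too.

**(iii).** If the image of $h:\mathbb C\to X_0$ meets $\tilde U$, then $h(e^{1/z})$ has a limit at $0$ by (ii). The function $e^{1/z}$ takes every nonzero value in every neighbourhood of $0$, so $h$ is constant.

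### Arbitrary $X$

By Theorem A(c) applied to $\tilde U$, the identity of $\tilde U$ defines a birational map $X_0\dashrightarrow X$. Property (i) is birational. Properties (ii) and (iii) transfer because a meromorphic map from a Riemann surface to a projective variety is holomorphic.

For (iv), note that $X_0\dashrightarrow X$ is regular on $\tilde U$. It is therefore given by finitely many tuples of sections of bundles $\mu^*\mathcal O(q_i)$, such that at each point of $\tilde U$ some tuple is nonzero. For a curve meeting $\tilde U$, the degree in $X$ is then at most $\max q_i$ times the $\mu^*\mathcal O(1)$-degree of the corresponding curve in $X_0$. So (iv) transfers as well. ∎
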